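\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1~~#2.}\par\nopagebreak}

\begin{document}
\title{A Short Proof of Global Regularity for Two Micro-Macro Models of Polymeric Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the co-rotational FENE dumbbell model and
the Smoluchowski equation coupled with the Navier-Stokes equations
have global strong solutions in the plane. A logarithmic Lipschitz
bound for the velocity is read off from Duhamel's formula and the
energy inequality, and it closes one Sobolev estimate for each model.
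Neither Littlewood-Paley theory nor a preliminary regularity theorem
for the velocity is needed.
\end{abstract}

\section{Introduction}

A micro-macro model describes a polymer solution by a velocity $u$
and a distribution $\psi$ of molecular configurations \cite{BCAH,DE}.
The velocity obeys the Navier-Stokes equations
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u+\dv\tau,\qquad
\dv u=0,\qquad x\in\R^2,
\end{equation}
where $\nu>0$ and the stress $\tau$ is an average over configurations.
The distribution obeys a Fokker-Planck equation driven by $\nabla u$.
We consider two such models, with initial data $(u_0,\psi_0)$ and
$\dv u_0=0$.

In the co-rotational FENE dumbbell model, a configuration is a vector
$R$ in the unit disc $B$, and
\begin{equation}\label{FENE}
\left\{\begin{array}{l}
\partial_t\psi+u\cdot\nabla\psi
=\dv_R\big[-W(u)R\,\psi+\nabla_R\psi+\psi\nabla_R\cU\big],\\[2mm]
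(\nabla_R\psi+\psi\nabla_R\cU)\cdot\mathbf n=0\quad\mbox{on }\partial B,\\[2mm]
\tau=\displaystyle\int_B(R\otimes\nabla_R\cU)\,\psi\,dR .
\end{array}\right.
\end{equation}
Here $W(u)=\frac12(\nabla u-(\nabla u)^t)$ and $\cU=-k\log(1-|R|^2)$
with $k>0$. The equilibrium is the probability density
$\psi_\infty=c(1-|R|^2)^k$.

In the Smoluchowski model, a configuration is a point $m$ of a smooth
compact Riemannian manifold $(M,g)$ of dimension $d$ without boundary,
and
\begin{equation}\label{Smol}
\left\{\begin{array}{l}
\partial_t\psi+u\cdot\nabla\psi+\dv_g(G\psi)=\Delta_g\psi,\\[2mm]
G=c^{ij}(m)\,\partial_ju_i+\nabla_g\displaystyle\int_MK(m,q)\psi(q)\,dq,\\[3mm]
\tau=\displaystyle\int_M\gamma^{(1)}\psi\,dm
+\int_M\!\int_M\gamma^{(2)}(m_1,m_2)\psi(m_1)\psi(m_2)\,dm_1dm_2 .
\end{array}\right.
\end{equation}
The vector fields $c^{ij}$, the symmetric kernel $K$ and the matrices
$\gamma^{(1)},\gamma^{(2)}$ are smooth and depend only on the
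configuration variables.

Global regularity for \eqref{FENE} is due to Lin, Zhang and Zhang
\cite{LZZ} when $k>6$, and to Masmoudi \cite{Ma} when $k>0$. For
\eqref{Smol} it is due to Constantin and Masmoudi \cite{CMa}; see also
\cite{MZZ}. These works rely on estimates with loss of regularity,
which go back to \cite{BC,CM}. Two later proofs avoid such estimates.
Lei and Wang \cite{LW}, following \cite{LMZ}, combine a frequency
localized Navier-Stokes estimate from \cite{CM} with paraproduct
estimates for the H\"older norms of $\nabla u$ and $\psi$, and then
quote a continuation criterion. Constantin and Seregin \cite{CS} treat
\eqref{Smol} on the torus by a logarithmic bound for
$\|\nabla u\|_{L^\infty}$. Their argument, which is the closest to
ours, requires $u$ to be bounded first. This is obtained from higher
integrability of $u$ and from a H\"older regularity theorem proved by
iteration on parabolic cylinders in a separate paper \cite{CS2}. A time
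integrated logarithmic bound had been derived by Bony's decomposition
in \cite{CFTZ}.

Our purpose is to remove these intermediate levels of regularity. Two
observations suffice. First, in Duhamel's formula for $\nabla u$, the
convection term can be absorbed directly into
$\sup_t\|\nabla u\|_{L^\infty}$, using only the energy inequality. This
gives the logarithmic bound in a few lines (Lemma \ref{log}). Second,
the equation in \eqref{FENE} splits into uncoupled scalar transport
equations, and only those of angular frequency at most two act on the
fluid. Their $H^s$ estimate is \emph{linear} in
$\|\nabla u\|_{L^\infty}$, whereas absorbing the drift into the
diffusion in $R$ would produce $\|\nabla u\|_{L^\infty}^2$. Each model
is then settled by one estimate in the norm of the theorem, in the
manner of Beale, Kato and Majda \cite{BKM}.

For the FENE model we prove the following; the spaces $\cL^r$ and
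$\cL^{1,r}$ are defined in Section 2.

\begin{thm}\label{T1}
Let $k>0$, $s>2$, $u_0\in H^s(\R^2)$ and
$\psi_0-\psi_\infty\in H^s(\R^2;\cL^2)$. Then \eqref{NS}, \eqref{FENE}
has a unique global solution with
$$u\in C([0,\infty);H^s),\qquad
\psi-\psi_\infty\in C([0,\infty);H^s(\R^2;\cL^2)).$$
For all $0<\delta<T<\infty$ and $2\le r<\infty$, it satisfies
$u\in L^2(0,T;H^{s+1})$ and
$$\psi-\psi_\infty\in L^2(0,T;H^s(\R^2;\cL^{1,2}))\cap
L^\infty(\delta,T;H^s(\R^2;\cL^{1,r})).$$
\end{thm}

This is Theorem 1.1 of \cite{LW} without its additional hypothesis that
the data take values in $\cL^r$ with $(r-1)k>1$. Two conventions should
be noted. In \cite{LW} the Sobolev conditions are written for $\psi$.
Since the normalization $\int_B\psi\,dR=1$ excludes decay in $x$, we
impose them on $\psi-\psi_\infty$; the proof is the same for an
unnormalized $\psi$ that decays. Also, the $\cL^{1,r}$ bound is stated
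there in $L^2_{loc}(0,\infty)$, which for $r>2$ we take on the open
half-line. Even for the heat equation, an $L^2_tW^{1,r}$ bound down to
$t=0$ requires data in $B^0_{r,2}$, a proper subspace of $L^r$.

For the Smoluchowski model we recover Theorem 1.2 of \cite{LW}, which
is the theorem of \cite{CMa}.

\begin{thm}\label{T2}
Let $2<r<\infty$, $\epsilon_0>0$ and $s>\frac d2+1$. Suppose that
$u_0\in W^{1+\epsilon_0,r}\cap L^2(\R^2)$,
$0\le\psi_0\in W^{1,r}(\R^2;H^{-s}(M))$ and
$\int_M\psi_0\,dm\in L^1\cap L^\infty(\R^2)$. Then \eqref{NS},
\eqref{Smol} has a global solution such that, for all
$0<\delta<T<\infty$ and $\epsilon>0$,
\begin{equation}\label{class}
\begin{array}{c}
u\in L^\infty(0,T;W^{1,r})\cap L^2(0,T;W^{2,r})\cap
L^\infty(\delta,T;W^{2-\epsilon,r}),\\[2mm]
\psi\in L^\infty(0,T;W^{1,r}(\R^2;H^{-s}(M))).
\end{array}
\end{equation}
\end{thm}

Several ingredients are borrowed. The stress term in Lemma \ref{log} is
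treated as in \cite{CS}. Absorbing the convection term by a norm that is
small on short time intervals is familiar, and is done in H\"older
spaces in \cite{CMa}. Optimizing between two kernel bounds is Hedberg's
device \cite{He}. Eigenfunction expansions are common in the kinetic
theory of dumbbells, see for instance \cite{IKS}. Inequality
\eqref{nineq} is due to Constantin \cite{C}. For weak solutions, which
we do not discuss, see \cite{LM,Ma2}; for macroscopic models with
bounded stress, see \cite{Chu}.

Section 2 contains two lemmas. In Section 3 we prove Theorem \ref{T1},
including local existence and uniqueness. In Section 4 we prove Theorem
\ref{T2}; there, like \cite{LW}, we take local existence from
\cite{CMa}.

\section{Definitions and Useful Lemmas}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, $\mathbb P$ for the
Leray projection, and $J=(1-\Delta)^{1/2}$. For a Banach space $X$, the
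norm of $H^s(\R^2;X)$ is $\|J^s\cdot\|_{L^2(\R^2;X)}$. Set
$d\mu=\psi_\infty\,dR$. Then $\psi\in\cL^r$ means that
$\psi/\psi_\infty\in L^r(\mu)$, and $\psi\in\cL^{1,r}$ means that also
$\nabla_R(\psi/\psi_\infty)\in L^r(\mu)$.

We use the Kato-Ponce inequalities \cite{KP}: for $\alpha>0$,
\begin{align}
\|J^\alpha(fh)-fJ^\alpha h\|_2&\le
C\big(\|\nabla f\|_\infty\|h\|_{H^{\alpha-1}}+\|f\|_{H^\alpha}\|h\|_\infty\big),\label{KP1}\\
\|fh\|_{H^\alpha}&\le
C\big(\|f\|_\infty\|h\|_{H^\alpha}+\|f\|_{H^\alpha}\|h\|_\infty\big).\label{KP2}
\end{align}
The identity
$e^{\sigma\Delta}\mathbb P=e^{\sigma\Delta}+\int_\sigma^\infty\nabla\dv e^{\sigma'\Delta}\,d\sigma'$
and the bounds for the Gaussian give
$\|\nabla^je^{\sigma\Delta}\mathbb Ph\|_\infty\le C\sigma^{-j/2-1/p}\|h\|_p$
for $j=1,2$ and $2\le p\le\infty$. Hence
$\mathcal K_\sigma=\nabla e^{\nu\sigma\Delta}\mathbb P\dv$ satisfies
\begin{equation}\label{ker}
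\|\mathcal K_\sigma F\|_\infty\le C\sigma^{-1-\frac1p}\|F\|_p,\qquad
\|\mathcal K_\sigma F\|_\infty\le C\sigma^{-\frac12-\frac1p}\|\dv F\|_p .
\end{equation}

The following lemma is the main step for both models.

\begin{lem}\label{log}
Let $t_1<T<\infty$ and $2<r<\infty$. Let $u\in C([t_1,T);L^2)$ solve
\eqref{NS} with $\tau\in L^\infty(t_1,T;L^2\cap L^\infty)$. Assume that
$\|\nabla u\|_\infty$ and $\|\nabla\tau\|_r$ are bounded on compact
subintervals of $[t_1,T)$. Then, with $C$ independent of $t$,
$$\|\nabla u(t)\|_\infty\le
C\log\Big(e+\sup_{[t_1,t]}\|\nabla\tau\|_r\Big),\qquad t_1\le t<T .$$
\end{lem}

\begin{proof}
The energy inequality gives $u\in L^\infty(t_1,T;L^2)\cap L^2(t_1,T;H^1)$.
Since $\|u\|_4^4\le C\|u\|_2^2\|\nabla u\|_2^2$ and
$\|u\|_\infty^2\le C\|u\|_2\|\nabla u\|_\infty$, it follows that
\begin{equation}\label{energy}
u\otimes u\in L^2((t_1,T)\times\R^2),\qquad
\|u\|_\infty\le C\|\nabla u\|_\infty^{1/2}.
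\end{equation}
Let $\eta>0$. Cut $(t_1,T)$ into finitely many intervals
$(t_i,t_{i+1})$ on each of which the space-time $L^2$ norm of
$u\otimes u$ is at most $\eta$. Fix $t<T$ and put
$Y=e+\sup_{[t_1,t]}\|\nabla\tau\|_r$. For $t_i\le t$, let $\Lambda$ be
the supremum of $\|\nabla u\|_\infty$ on $I=[t_i,\min(t_{i+1},t)]$. For
$t'\in I$,
$$\nabla u(t')=e^{\nu(t'-t_i)\Delta}\nabla u(t_i)
+\int_0^{t'-t_i}\mathcal K_\sigma(\tau-u\otimes u)(t'-\sigma)\,d\sigma .$$

For $\tau$, use the first bound in \eqref{ker} with $p=\infty$ and the
second with $p=r$. With $\alpha=\frac12-\frac1r>0$, its contribution is
at most
$$C\int_0^{T-t_1}\min\{\sigma^{-1},\,\sigma^{\alpha-1}Y\}\,d\sigma\le C\log Y,$$
as one sees by splitting the integral at $\sigma=Y^{-1/\alpha}$.

For $u\otimes u$, use the second bound with $p=\infty$ when
$\sigma<\epsilon$, and the first with $p=2$ when $\sigma>\epsilon$. We
have $\|u\cdot\nabla u\|_\infty\le C\Lambda^{3/2}$ on $I$ by
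\eqref{energy}. By the Cauchy-Schwarz inequality, the contribution is at
most
$$C\Lambda^{3/2}\int_0^\epsilon\sigma^{-1/2}d\sigma
+C\eta\Big(\int_\epsilon^\infty\sigma^{-3}d\sigma\Big)^{1/2}
\le C\big(\epsilon^{1/2}\Lambda^{3/2}+\epsilon^{-1}\eta\big).$$
We may assume $\Lambda>0$ and choose $\epsilon=\eta^{2/3}/\Lambda$. Then
$$\Lambda\le\|\nabla u(t_i)\|_\infty+C\log Y+C\eta^{1/3}\Lambda,$$
where $C$ does not depend on $\eta$, $i$ or $t$. Fix $\eta$ with
$C\eta^{1/3}\le\frac12$. Then
$\Lambda\le2\|\nabla u(t_i)\|_\infty+2C\log Y$, and induction over the
finitely many intervals ends the proof.
\end{proof}

The second lemma is a standard transport estimate. In polar coordinates
$(\rho,\theta)$ on $B$ we have $W(u)R\cdot\nabla_R=\Omega\,\partial_\theta$,
where $\Omega(t,x)$ is, up to sign, half the vorticity of $u$.

\begin{lem}\label{tr}
Let $s>2$, $\ell\in\mathbb Z$ and $z_0\in H^s$, and let
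$u\in L^1(0,T;H^{s+1})$ be divergence free. The solution of
$$\partial_tz+u\cdot\nabla z+i\ell\Omega z=0,\qquad z(0)=z_0,$$
lies in $C([0,T];H^s)$ and satisfies
$\|z(t)\|_{H^s}\le N_\ell(t)\|z_0\|_{H^s}$, where
\begin{equation}\label{N}
N_\ell'=C_s(1+|\ell|)\big(\|\nabla u\|_\infty N_\ell+\|u\|_{H^{s+1}}\big),
\qquad N_\ell(0)=1 .
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $u$ and $z_0$ are smooth, and put $y=J^{s-1}z$. Then
$$-(u\cdot\nabla z,z)_{H^s}=(J^{s+1}(uz),\nabla y)_{L^2}
=([J^{s+1},u]z,\nabla y)_{L^2}+((1-\Delta)y,u\cdot\nabla y)_{L^2}.$$
After integration by parts, the real part of the last term is at most
$\|\nabla u\|_\infty\|\nabla y\|_2^2$, and $\|\nabla y\|_2\le\|z\|_{H^s}$.
Applying \eqref{KP1} to the commutator and \eqref{KP2} to $\Omega z$, we
get
$$\frac d{dt}\|z\|_{H^s}\le C(1+|\ell|)
\big(\|\nabla u\|_\infty\|z\|_{H^s}+\|u\|_{H^{s+1}}\|z\|_\infty\big).$$
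As $|z|$ is constant along the flow, $\|z\|_\infty\le C\|z_0\|_{H^s}$,
and the bound follows by comparison with \eqref{N}. It extends to
general $u$ and $z_0$ by approximation. Applied forward and backward from
an arbitrary time, it turns weak continuity in $H^s$ into strong
continuity.
\end{proof}

\section{Proof of Theorem 1.1}

Write $\psi=\psi_\infty(1+f)$. Let $V$ be the space of $h\in L^2(\mu)$
with $\nabla_Rh\in L^2(\mu)$. Dilation and mollification show that
$C^\infty(\overline B)$ is dense in $V$. Let
$\cA=-\psi_\infty^{-1}\dv_R(\psi_\infty\nabla_R)$ be the self-adjoint
operator given by the form $\int|\nabla_Rh|^2d\mu$ on $V$. The equation
and boundary condition in \eqref{FENE}, in their weak form, read
$$\partial_tf+u\cdot\nabla f+\Omega\,\partial_\theta f+\cA f=0 .$$

\step{I}{Reduction to scalar equations}

Since $\psi_\infty\nabla_R\cU=-\nabla_R\psi_\infty$ and $\psi_\infty=0$
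on $\partial B$, we have for $h\in C^\infty(\overline B)$
\begin{equation}\label{ibp}
\int(R\otimes\nabla_R\cU)\,h\,d\mu
={\rm Id}\int h\,d\mu+\int R\otimes\nabla_Rh\,d\mu .
\end{equation}
Replacing $h$ by $|h|^2$ and taking the trace gives
$$\int\frac{2k|R|^2}{1-|R|^2}\,|h|^2\,d\mu\le C\|h\|_V^2 .$$
This extends \eqref{ibp} to $h\in V$, because $\nabla_R\cU\in L^1(\mu)$.
The weight on the left tends to infinity at $\partial B$, so with
Rellich's theorem it also shows that $V\subset L^2(\mu)$ is compact. As
$\cA$ commutes with rotations, the complex space $L^2(\mu)$ has an
orthonormal basis $(e_j)$ with
$$\cA e_j=\lambda_je_j,\qquad \partial_\theta e_j=i\ell_je_j,\qquad
\ell_j^2\le\int|\nabla_Re_j|^2d\mu=\lambda_j .$$
For $f=\sum_jf_j(t,x)e_j(R)$, the Fokker-Planck equation is equivalent to
\begin{equation}\label{modes}
\partial_tf_j+u\cdot\nabla f_j+(\lambda_j+i\ell_j\Omega)f_j=0
\qquad\mbox{for all }j .
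\end{equation}

By \eqref{ibp}, after moving a multiple of the identity into the
pressure, we may take $\tau=\int R\otimes\nabla_Rf\,d\mu$. The entries
of $R\otimes\nabla_R\cU$ contain only the angular frequencies $0$ and
$\pm2$. So, again by \eqref{ibp}, the modes with $|\ell_j|>2$ do not
contribute to $\tau$. The Cauchy-Schwarz inequality gives, pointwise in
$(t,x)$,
\begin{equation}\label{tau}
|\tau|^2\le\sum_{|\ell_j|\le2}\lambda_j|f_j|^2 .
\end{equation}
By linearity, the same holds with $J^s\tau$ and $J^sf_j$ in place of
$\tau$ and $f_j$.

\step{II}{Estimates for $\psi$ and $\tau$}

Let $u\in L^2(0,T;H^{s+1})$ be any divergence free field, and let the
$f_j$ solve \eqref{modes}. Put
$$a_j=\|f_j(0)\|_{H^s},\qquad a^2=\sum_ja_j^2,\qquad
b(t)^2=\sum_j\lambda_je^{-2\lambda_jt}a_j^2 .$$
Then $a=\|\psi_0-\psi_\infty\|_{H^s(\R^2;\cL^2)}$, $b(t)\le a/\sqrt t$
and $\|b\|_{L^2(0,\infty)}\le a$. The function $e^{\lambda_jt}f_j$ solves
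the equation of Lemma \ref{tr}, and its modulus is transported by a
measure preserving flow. Hence \eqref{tau} yields, with $N=N_2$,
\begin{equation}\label{taub}
\|\tau(t)\|_2+\|\tau(t)\|_\infty\le Cb(t),\qquad
\|\tau(t)\|_{H^s}\le b(t)N(t).
\end{equation}

Let $U=\|u\|_{L^2(0,T;H^{s+1})}$. Since $N_\ell\ge1$, \eqref{N} gives
$N_\ell(t)\le\exp(C(1+|\ell|)\sqrt t\,U)$. Moreover
$C|\ell_j|\sqrt t\,U\le\frac12\lambda_jt+\frac12C^2U^2$. Therefore, for
all $j$,
\begin{equation}\label{all}
\|f_j(t)\|_{H^s}\le C(T,U)\,e^{-\lambda_jt/2}a_j,\qquad 0\le t\le T .
\end{equation}
Summing the squares, and using dominated convergence for the continuity,
we obtain
\begin{equation}\label{freg}
f\in C([0,T];H^s(\R^2;L^2(\mu)))\cap L^2(0,T;H^s(\R^2;V)).
\end{equation}

\step{III}{Local existence and uniqueness}

For $T\le1$ let $X^\alpha=L^\infty(0,T;H^\alpha)\cap L^2(0,T;H^{\alpha+1})$.
The energy estimate for the Stokes system with data $w_0$ and force
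$\dv F$ shows that its solution $w$ is continuous in $H^\alpha$ and
$$\|w\|_{X^\alpha}\le C_0\big(\|w_0\|_{H^\alpha}+\|F\|_{L^2(0,T;H^\alpha)}\big),
\qquad\alpha=0,\,s .$$
For divergence free $v\in X^s$, let $f_j[v]$ and $\tau[v]$ be given by
Step II with velocity $v$. Let $\Phi(v)$ be the Stokes solution with data
$u_0$ and $F=\tau[v]-v\otimes v$. Consider the ball
$\|v\|_{X^s}\le L:=C_0(\|u_0\|_{H^s}+2a+1)$, which is closed in $X^0$.
If $T$ is small in terms of $L$, then $N\le2$, and \eqref{taub} gives
$\|F\|_{L^2(0,T;H^s)}\le2a+C\sqrt T L^2\le2a+1$. So $\Phi$ preserves the
ball.

For $v,v'$ in the ball and $|\ell_j|\le2$, the difference
$f_j[v]-f_j[v']$ solves \eqref{modes} with velocity $v$, zero data, and
a source whose $L^2$ norm is at most
$$C\|v-v'\|_{H^1}\|f_j[v']\|_{W^{1,\infty}}\le
Ce^{-\lambda_jt}a_j\|v-v'\|_{H^1}.$$
Thus $\|f_j[v]-f_j[v']\|_2\le Ce^{-\lambda_jt}a_j\sqrt T\|v-v'\|_{X^0}$,
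and \eqref{tau} gives
$\|\tau[v]-\tau[v']\|_2\le Cb(t)\sqrt T\|v-v'\|_{X^0}$. Consequently
$$\|\Phi(v)-\Phi(v')\|_{X^0}\le C(a+L)\sqrt T\,\|v-v'\|_{X^0}.$$
The contraction principle and \eqref{freg} give a solution on an interval
whose length depends only on upper bounds for $\|u_0\|_{H^s}$ and $a$.
The difference estimate uses only the $L^\infty(0,T;H^s)$ norm of $v$, so
it also gives uniqueness in the class of Theorem \ref{T1}.

\step{IV}{The global estimate}

Suppose that the maximal existence time $T^*$ is finite, and work on
$[t_1,T^*)$ with $t_1=T^*/2$. There $b$ is bounded. By \eqref{taub},
$\tau$ is bounded in $L^2\cap L^\infty$, and
$\|\nabla\tau\|_4\le C\|\tau\|_{H^s}\le CN$. Since $N$ is nondecreasing,
Lemma \ref{log} gives
$$\|\nabla u\|_\infty\le C\log E,\qquad E:=e+\|u\|_{H^s}^2+N^2 .$$
The $H^s$ energy estimate for \eqref{NS}, with \eqref{KP1}, and equation
\eqref{N} give
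\begin{align*}
\frac d{dt}\|u\|_{H^s}^2+\nu\|\nabla u\|_{H^s}^2
&\le C\|\nabla u\|_\infty\|u\|_{H^s}^2+CN^2,\\
\frac d{dt}N^2&\le C\|\nabla u\|_\infty N^2+C\|u\|_{H^{s+1}}N .
\end{align*}
Adding these and using Young's inequality, we arrive at
$$E'+\frac\nu2\|\nabla u\|_{H^s}^2\le C(1+\|\nabla u\|_\infty)E\le CE\log E .$$
So $E$ is bounded on $[t_1,T^*)$ and $u\in L^2(0,T^*;H^{s+1})$. By
\eqref{all}, $f$ is bounded in $H^s(\R^2;L^2(\mu))$ on $[0,T^*)$. Step
III then continues the solution beyond $T^*$, a contradiction. Hence the
solution is global.

\step{V}{Regularity in $R$}

Only the $\cL^{1,r}$ bound for $r>2$ remains. By \eqref{all},
$e^{\delta\cA/2}f(t)$ is bounded in $H^s(\R^2;L^2(\mu))$ for
$\delta\le t\le T$. It is therefore enough that $e^{-\delta\cA/2}$ map
$L^2(\mu)$ boundedly into $W^{1,\infty}(B)$. By the closed graph theorem,
this follows once we show that $\mathcal D=\bigcap_nD(\cA^n)$ is
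contained in $W^{1,\infty}(B)$.

The space $\mathcal D$ is invariant under $\cA$ and, as
$\ell_j^2\le\lambda_j$, under $\partial_\theta$. Its elements are smooth
inside $B$, so we consider $\rho\ge\frac12$. Let $h\in\mathcal D$. Since
$h,\partial_\theta h\in V$, the integral
$\int_{1/2}^1|\partial_\rho h|^2\psi_\infty\,d\rho$ is bounded uniformly
in $\theta$, whence $|h|\le C(1-\rho)^{-k/2}$. Integrating the expression
for $\cA h$ in polar coordinates, with zero flux at $\rho=1$, gives
$$\rho\,\psi_\infty\,\partial_\rho h
=\int_\rho^1\big(\cA h+\varrho^{-2}\partial_\theta^2h\big)\,
\psi_\infty\,\varrho\,d\varrho .$$
Suppose that every $h\in\mathcal D$ is $O((1-\rho)^{-\alpha})$, where
$0\le\alpha\le k/2$. The identity gives
$\partial_\rho h=O((1-\rho)^{1-\alpha})$, so the supposition holds with
$\max(\alpha-1,0)$ in place of $\alpha$. After finitely many steps we
reach $\alpha=0$. Then $h$, $\partial_\theta h$ and $\partial_\rho h$ are
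bounded, and Theorem \ref{T1} is proved. \qed

\section{Proof of Theorem 1.2}

We quote two standard facts. The first is local existence
\cite[Section 3]{CMa}: for data as in Theorem \ref{T2}, there is, for
some $T>0$, a solution of finite energy with $\psi\ge0$ in the class
\eqref{class}. The second is maximal regularity for the heat equation
\cite[Chapter 7]{LR}: if $\partial_tw-\nu\Delta w=\mathbb Ph$ on a
bounded interval $(t_1,T)$, then for $t_1<t\le T$
\begin{equation}\label{MR}
\int_{t_1}^t\|\nabla^2w\|_r^2\le
C\|w(t_1)\|_{W^{3/2,r}}^2+C\int_{t_1}^t\|h\|_r^2 .
\end{equation}
Take a solution on $[0,T^*)$ that cannot be extended, and suppose that
$T^*<\infty$. We work on $[t_1,T^*)$ with $t_1=T^*/2$. By \eqref{class},
$\nabla u$ is bounded on compact subintervals.

\step{I}{Estimates for $\psi$ and $\tau$}

The mass $\bar\psi=\int_M\psi\,dm$ satisfies
$\partial_t\bar\psi+u\cdot\nabla\bar\psi=0$, so it stays bounded in
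$L^1\cap L^\infty$. Put $n(t,x)=\|\nabla_x\psi\|_{H^{-s}(M)}$. As
$\psi\ge0$ and the coefficients in \eqref{Smol} are smooth, we have for
every $l$
\begin{equation}\label{coef}
\begin{array}{ll}
|\tau|\le C\bar\psi,& |\nabla\tau|\le Cn,\\[2mm]
\|G\|_{C^l(M)}\le C_l(1+|\nabla u|),\quad&
\|\nabla_xG\|_{L^\infty(M)}\le C(n+|\nabla^2u|).
\end{array}
\end{equation}

We recall the derivation of Constantin's inequality for $n$
\cite{C,CFTZ}. Let $H=(1-\Delta_g)^{-s/2}$ and
$(h,h')_{H^{-s}}=\int_MHh\,Hh'\,dm$. For a smooth vector field $Z$ on $M$
and a fixed large $l$,
$$|(\dv_g(Zh),h)_{H^{-s}}|\le C\|Z\|_{C^l}\|h\|_{H^{-s}}^2,\qquad
\|\dv_g(Z\psi)\|_{H^{-s}}\le C\|Z\|_{L^\infty}\bar\psi .$$
The first bound holds because $[H,\dv_g(Z\,\cdot)]H^{-1}$ has order zero
and $\int_M\dv_g(Z\phi)\phi=\frac12\int_M(\dv_gZ)\phi^2$. The second is
dual to $H^s(M)\subset C^1(M)$. Now $h=\partial_{x_i}\psi$ solves
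$$\partial_th+u\cdot\nabla h-\Delta_gh
=-\dv_g(Gh)-\dv_g(\psi\,\partial_{x_i}G)-\partial_{x_i}u\cdot\nabla\psi .$$
Take the $H^{-s}$ product with $h$, sum over $i$, and use \eqref{coef}.
The computation is justified as usual by mollifying in $x$, and gives
\begin{equation}\label{nineq}
\partial_tn+u\cdot\nabla n\le C(1+|\nabla u|)\,n+C|\nabla^2u| .
\end{equation}

\step{II}{The global estimate}

Let $Y(t)=e+\sup_{[t_1,t]}\|n\|_r^2$. By \eqref{coef} and Lemma
\ref{log},
$$\|\nabla u\|_\infty\le C\log Y .$$
By \eqref{energy}, $\|u\|_r\le\|u\|_2+\|u\|_\infty\le C\log Y$. Hence
\begin{equation}\label{force}
\|\dv\tau-u\cdot\nabla u\|_r^2\le CY+C(\log Y)^4\le CY .
\end{equation}
Since $\dv u=0$, \eqref{nineq} implies
$$\frac d{dt}\|n\|_r^2\le C(1+\|\nabla u\|_\infty)\|n\|_r^2+\|\nabla^2u\|_r^2 .$$
Integrating in time and using \eqref{MR} and \eqref{force}, we obtain
$$Y(t)\le C+C\int_{t_1}^tY\log Y .$$
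Thus $Y$ is bounded on $[t_1,T^*)$.

\step{III}{Continuation}

By \eqref{force}, $u$ solves a heat equation whose right-hand side is in
$L^\infty(t_1,T^*;L^r)$. So \eqref{MR} and Duhamel's formula give
$u\in L^2(t_1,T^*;W^{2,r})\cap L^\infty(t_1,T^*;W^{2-\epsilon,r})$ for
every $\epsilon>0$. Also $\|\psi\|_{H^{-s}(M)}\le C\bar\psi$, so $\psi$
is bounded in $W^{1,r}(\R^2;H^{-s}(M))$. By the equations,
$(u,\psi)(t)$ then has a weak limit as $t\uparrow T^*$. This limit
satisfies the hypotheses of Theorem \ref{T2}, with $\epsilon_0=\frac12$.
The local solution starting from it extends $(u,\psi)$ beyond $T^*$ in
the class \eqref{class}. This contradiction proves Theorem \ref{T2}.
\qed

\begin{thebibliography}{99}

\bibitem{BC}{\sc H. Bahouri and J.-Y. Chemin}, {\em \'Equations de
transport relatives \`a des champs de vecteurs non-lipschitziens et
m\'ecanique des fluides}, Arch. Rational Mech. Anal., 127 (1994),
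pp.~159--181.

\bibitem{BKM}{\sc J. T. Beale, T. Kato and A. Majda}, {\em Remarks on the
breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math.
Phys., 94 (1984), pp.~61--66.

\bibitem{BCAH}{\sc R. B. Bird, C. F. Curtiss, R. C. Armstrong and O.
Hassager}, {\em Dynamics of Polymeric Liquids}, Vol.~2, Wiley, New York,
1987.

\bibitem{CM}{\sc J.-Y. Chemin and N. Masmoudi}, {\em About lifespan of
regular solutions of equations related to viscoelastic fluids}, SIAM J.
Math. Anal., 33 (2001), pp.~84--112.

\bibitem{Chu}{\sc L. Chupin}, {\em Global strong solutions for some
differential viscoelastic models}, arXiv:1807.06946.

\bibitem{C}{\sc P. Constantin}, {\em Nonlinear Fokker-Planck
Navier-Stokes systems}, Commun. Math. Sci., 3 (2005), pp.~531--544.

\bibitem{CFTZ}{\sc P. Constantin, C. Fefferman, E. S. Titi and A.
Zarnescu}, {\em Regularity of coupled two-dimensional nonlinear
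Fokker-Planck and Navier-Stokes systems}, Comm. Math. Phys., 270 (2007),
pp.~789--811.

\bibitem{CMa}{\sc P. Constantin and N. Masmoudi}, {\em Global
well-posedness for a Smoluchowski equation coupled with Navier-Stokes
equations in 2D}, Comm. Math. Phys., 278 (2008), pp.~179--191.

\bibitem{CS}{\sc P. Constantin and G. Seregin}, {\em Global regularity of
solutions of coupled Navier-Stokes equations and nonlinear Fokker-Planck
equations}, Discrete Contin. Dyn. Syst., 26 (2010), pp.~1185--1196;
arXiv:0901.4462.

\bibitem{CS2}{\sc P. Constantin and G. Seregin}, {\em H\"older continuity
of solutions of 2D Navier-Stokes equations with singular forcing},
arXiv:0901.3508.

\bibitem{DE}{\sc M. Doi and S. F. Edwards}, {\em The Theory of Polymer
Dynamics}, Oxford University Press, Oxford, 1986.

\bibitem{He}{\sc L. I. Hedberg}, {\em On certain convolution
inequalities}, Proc. Amer. Math. Soc., 36 (1972), pp.~505--510.

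\bibitem{IKS}{\sc P. Ilg, I. V. Karlin and S. Succi}, {\em Supersymmetry
solution for finitely extensible dumbbell model}, arXiv:cond-mat/0006113.

\bibitem{KP}{\sc T. Kato and G. Ponce}, {\em Commutator estimates and the
Euler and Navier-Stokes equations}, Comm. Pure Appl. Math., 41 (1988),
pp.~891--907.

\bibitem{LMZ}{\sc Z. Lei, N. Masmoudi and Y. Zhou}, {\em Remarks on the
blowup criteria for Oldroyd models}, J. Differential Equations, 248
(2010), pp.~328--341.

\bibitem{LW}{\sc Z. Lei and Y. Wang}, {\em Global solutions for
micro-macro models of polymeric fluids}, arXiv:1203.2700.

\bibitem{LR}{\sc P. G. Lemari\'e-Rieusset}, {\em Recent Developments in
the Navier-Stokes Problem}, Chapman \& Hall/CRC, Boca Raton, 2002.

\bibitem{LZZ}{\sc F. H. Lin, P. Zhang and Z. F. Zhang}, {\em On the
global existence of smooth solution to the 2-D FENE dumbbell model},
Comm. Math. Phys., 277 (2008), pp.~531--553.

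\bibitem{LM}{\sc P.-L. Lions and N. Masmoudi}, {\em Global existence of
weak solutions to some micro-macro models}, C. R. Math. Acad. Sci. Paris,
345 (2007), pp.~15--20.

\bibitem{Ma}{\sc N. Masmoudi}, {\em Well-posedness for the FENE dumbbell
model of polymeric flows}, Comm. Pure Appl. Math., 61 (2008),
pp.~1685--1714.

\bibitem{Ma2}{\sc N. Masmoudi}, {\em Global existence of weak solutions
to the FENE dumbbell model of polymeric flows}, Invent. Math., 191
(2013), pp.~427--500.

\bibitem{MZZ}{\sc N. Masmoudi, P. Zhang and Z. F. Zhang}, {\em Global
well-posedness for 2D polymeric fluid models and growth estimate},
Phys. D, 237 (2008), pp.~1663--1675.

\end{thebibliography}
\end{document}
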